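\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\supp}{supp}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Empirical Content of Bayesianism\\ without a Common Prior or a Bound on Misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An analyst sees the distribution of beliefs in a population at finitely or infinitely many dates. Agents may have different priors and arbitrarily misspecified models of their signals. This paper gives a formula for the least share of agents who must be declared non-Bayesian. The share is zero if and only if, in every decision problem, the fraction of agents with zero Bayes risk never falls. With a common prior and two dates, or with reports that can be linked across dates, the data are exactly Bayesian if and only if finite expectations stay finite. In general the least share is an infimum that need not be attained, and no Borel family of tests characterizes exact consistency. An exact characterization is restored by an $L^q$ bound on misspecification, for every $1<q\le\infty$. The theorem of Molavi (2021) is the case of $q=\infty$, two dates, and a common prior.
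\end{abstract}

\section{Introduction}

Bayes' rule ties an agent's beliefs to her own model of the signals she receives, and an observer rarely sees that model. \citet{M21} asks what the rule then predicts. His agents share a prior, update once, and have a model under which the ratio of true to subjective signal probabilities is bounded. He shows that their beliefs can be rationalized exactly when the mean posterior is at most a constant multiple of the prior. These assumptions exclude many data sets and many models. Survey respondents already disagree in the first wave, and successive waves often interview different people. An agent who slightly misjudges the mean of a normal signal has an unbounded likelihood ratio.

This paper removes the common prior, the limit of two dates, and the bound. The analyst sees only the cross-sectional distribution of beliefs at each date. The main result, Theorem~\ref{thm:main}, computes the least share of the population that must be set aside for the rest to be Bayesian. The answer involves a single kind of restriction. A Bayesian who can make her expected loss in some decision problem arbitrarily small can still do so after she updates. The fraction of such agents therefore cannot fall. If it never falls, in any decision problem, then all but an arbitrarily small share of agents can be rationalized. Otherwise the non-Bayesian share is the supremum of the total fall along nested sequences of problems. For normal beliefs with continuously distributed variances at two dates, it is the one-sided Kolmogorov--Smirnov distance between the two distributions of variances.

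Three further theorems deal with the arbitrarily small exceptional share. If the analyst can follow individuals over time, no exception is needed: beliefs are Bayesian if and only if finite expectations stay finite (Theorem~\ref{thm:panel}). This covers a common prior with two dates. For general cross-sections the exception cannot be removed, and no other Borel family of tests removes it (Theorem~\ref{thm:impossible}). Finally, if likelihood ratios are bounded in $L^q$ by $c$, then explicit inequalities characterize exact consistency, for every $q\in(1,\infty]$ and every $c\ge1$ (Theorem~\ref{thm:bounded}). This family contains Molavi's theorem, as well as the characterization for correctly specified agents due to \citet{B53} and \citet{S65}.

The closest earlier result is in \citet{M25}, a later version of \citet{M21}. It shows that a partition-based variant of the condition on the mean posterior is necessary and sufficient for misspecified Bayesianism, and that posteriors cannot have heavier tails than the prior. That characterization concerns a single prior and calls for finding a suitable partition. In that setting, Corollary~\ref{cor:common} gives a complete list of refutations: every inconsistency is exposed by one random variable. Earlier, \citet{DZ82} characterized when a single posterior can be obtained from a prior by conditioning. \citet{AM95} and \citet{KG11} treat a common prior with correct specification. \citet{SY16} allow misspecification in a finite setting, and \citet{BH24} characterize misspecified representations when agents' forecasts of their own beliefs are also observed.

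On the mathematical side, Theorem~\ref{thm:main} resembles the marriage theorems of \citet{S65}, \citet{K84}, and \citet{JR25}, where unattained optima also occur for relations that are not closed. Those theorems concern couplings carried by a given set of pairs, and Bayesianism is not a constraint of that form. For instance, a uniform prior on $[0,1]$ can be followed by certainty about a random point that has a density, but not by certainty about a fixed point. The proof below combines minimax duality, concavification, and network flows. The proof of Theorem~\ref{thm:panel} adapts the change-of-density argument of \citet{N70} and \citet{Y80}. Theorem~\ref{thm:bounded} uses Strassen's separation method, and its common-prior case is a form of the factorization theorem of \citet{Ma74}.

\section{Setup}

This section describes the data and the class of models that may explain them.

\subsection{The Environment}

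A fixed state $x$ lies in a Polish space $X$. A belief is an element of $D\equiv\Delta(X)$, the space of probability measures on $X$ with the weak topology. Sets, functions, and kernels are Borel unless stated otherwise. We write $\mu(f)=\int f\,d\mu$, and $\overline\lambda=\int\nu\,\lambda(d\nu)$ for the mean of $\lambda\in\Delta(D)$.

The dates are the integers $t$ with $0\le t\le T$, where $1\le T\le\infty$. The analyst observes $F=(F_t)$, where $F_t\in\Delta(D)$ is the population distribution of beliefs at date $t$. There is a \emph{common prior} if $F_0$ is a point mass.

\subsection{Bayes Plausibility}

Each agent has a type $s_0$, which determines her prior and her model. She then receives signals $s_1,s_2,\dots$. Let $s^t=(s_0,\dots,s_t)$.

\begin{definition}\label{def:model}
A \emph{Bayesian model} consists of Polish spaces $S_t$, a true distribution $\PP$ on $\prod_tS_t$, and a subjective distribution $\QQ$ on $X\times\prod_tS_t$. The laws $\PP_t$ and $\QQ_t$ of $s^t$ must satisfy
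\begin{itemize}
\item[(a)] $\PP_0=\QQ_0$,
\item[(b)] $\PP_t\ll\QQ_t$ at every date $t$.
\end{itemize}
The belief at date $t$ is $\mu_t=\QQ(x\in\cdot\mid s^t)$. The data $F$ are \emph{consistent with Bayesianism}, or simply \emph{consistent}, if in some Bayesian model $\mu_t$ has law $F_t$ under $\PP$ for every $t$.
\end{definition}

Condition (a) is a normalization, since type $s_0$ uses only $\QQ(\cdot\mid s_0)$. Condition (b) ensures that Bayes' rule determines beliefs with true probability one. \citet{M21} takes $T=1$ and a single type, and he requires $d\PP_1/d\QQ_1$ to be bounded.

\begin{definition}
The \emph{non-Bayesian share} of $F$ is
\[
\kappa(F)=\inf\bigl\{\varepsilon\in[0,1]:\ (1-\varepsilon)G_t\le F_t\text{ for all }t,\text{ for some consistent }G\bigr\}.
\]
\end{definition}

The exceptional agents are thus removed once, and the remaining agents must be Bayesian at all dates.

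The proofs use a description of consistency that does not mention signals. A \emph{martingale measure} is the law of a random pair $(\mu,\nu)\in D^2$ such that $\EE[\nu(f)\mid\mu]=\mu(f)$ for all bounded $f$. Call a finite measure on $D^2$ \emph{plausible} if it is absolutely continuous with respect to some martingale measure. Countable mixtures of martingale measures are martingale measures, so countable mixtures preserve plausibility. By Lemma~\ref{lem:plausible} of the appendix, $F$ is consistent if and only if each pair $(F_{t-1},F_t)$ has a plausible coupling.

\section{The Empirical Content of Bayesianism}

\subsection{The Main Result}

A \emph{loss} is a bounded function $\ell:X\to[0,\infty)$. A \emph{decision problem} is a nonempty countable set $L$ of losses, one for each action. Its \emph{Bayes risk} and its \emph{zero-risk set} are
\[
R(\mu)=\inf_{\ell\in L}\mu(\ell),\qquad U=\{\mu\in D:R(\mu)=0\}.
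\]
For example, the beliefs that rule out an event $C$ form the zero-risk set of $L=\{\one_C\}$.

\begin{theorem}\label{thm:main}
For all data $F$,
\begin{equation}\label{eq:main}
\kappa(F)=\sup\sum_{t=1}^n\bigl[F_{t-1}(U_t)-F_t(U_t)\bigr],
\end{equation}
where the supremum is over finite $n\le T$ and zero-risk sets $U_1\supseteq\dots\supseteq U_n$. In particular, $\kappa(F)=0$ if and only if
\begin{equation}\label{eq:monotone}
F_{t-1}(U)\le F_t(U)\quad\text{for every zero-risk set $U$ and every date $t\ge1$.}
\end{equation}
\end{theorem}

The sets $D$ and $\emptyset$ are the zero-risk sets of $\{0\}$ and $\{1\}$. Zero-risk sets are closed under finite unions and intersections, because $L\cup L'$ has risk $\min(R,R')$ and $L+L'$ has risk $R+R'$. The last claim of the theorem follows from \eqref{eq:main}, using the chains $D\supseteq\dots\supseteq D\supseteq U$ for necessity.

With the conventions $U_0=D$ and $U_{n+1}=\emptyset$,
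\begin{equation}\label{eq:cut}
\sum_{t=0}^nF_t(U_t\setminus U_{t+1})=1-\sum_{t=1}^n\bigl[F_{t-1}(U_t)-F_t(U_t)\bigr].
\end{equation}
Let $a\in[0,1]$ be the infimum of \eqref{eq:cut} over all chains. We must show that $\kappa(F)=1-a$.

\begin{proof}[Proof that $\kappa(F)\ge1-a$]
Let $U=\{R=0\}$ be a zero-risk set. Under a martingale measure,
\[
\EE[R(\nu)\mid\mu]\le\inf_{\ell\in L}\EE[\nu(\ell)\mid\mu]=R(\mu).
\]
Hence every plausible measure vanishes on $U\times U^c$, and every consistent $G$ satisfies \eqref{eq:monotone}. If also $(1-\varepsilon)G_t\le F_t$ for all $t$, then \eqref{eq:cut} applied to $G$ gives, for every chain,
\[
1-\varepsilon\le(1-\varepsilon)\sum_{t=0}^nG_t(U_t\setminus U_{t+1})\le\sum_{t=0}^nF_t(U_t\setminus U_{t+1}).
\]
Thus $1-\varepsilon\le a$.
\end{proof}

\begin{proof}[Proof that $\kappa(F)\le1-a$]
We may assume that $a>0$. By fact (A) of the appendix, we may also assume that $X$, and hence $D$, is compact.

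\medskip\noindent\emph{Step 1: Two dates.} Suppose that $G,G'\in\Delta(D)$ satisfy $G(U)\le G'(U)$ for all zero-risk sets $U$. Let $b\le1$ be the supremum of $\pi(D^2)$ over plausible $\pi$ whose first and second marginals are at most $G$ and $G'$. We show that $b=1$.

The set $\mathcal M$ of martingale measures with first marginal $G$ is nonempty and convex. It is weakly compact, because the martingale property can be tested with the functions $\psi(\mu)(\nu(f)-\mu(f))$ for continuous $\psi$ and $f$. Therefore
\[
\mathcal K_n=\{\pi:0\le\pi\le nm\text{ for some }m\in\mathcal M\}
\]
is a compact convex set of plausible measures. For $\pi\in\mathcal K_n$ and continuous $u,v\ge0$ on $D$, consider
\[
G(u)+G'(v)+\int\bigl(1-u(\mu)-v(\nu)\bigr)\,\pi(d\mu,d\nu).
\]
Its infimum over $(u,v)$ is $\pi(D^2)$ if the marginals of $\pi$ are at most $G$ and $G'$, and is $-\infty$ otherwise. The infimum is thus at most $b$. The minimax theorem, fact (B), yields continuous $u_n,v_n\ge0$ such that
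\begin{equation}\label{eq:dual}
G(u_n)+G'(v_n)+n\int\bigl(1-u_n(\mu)-v_n(\nu)\bigr)^+dm\le b+\frac1n\quad\text{for all }m\in\mathcal M.
\end{equation}
Truncating $u_n$ and $v_n$ at $1$ preserves \eqref{eq:dual}, so assume that they take values in $[0,1]$.

We pass to the limit through convex combinations, as is usual in transport duality \citep[see, e.g.,][]{BNT17}. By weak compactness in $L^2(G)\times L^2(G')$ and Mazur's lemma, there are convex combinations $(\tilde u_n,\tilde v_n)$ of $\{(u_k,v_k):k\ge n\}$ such that $\tilde u_n$ converges $G$-a.e.\ and $\tilde v_n$ converges $G'$-a.e. By \eqref{eq:dual} and convexity,
\[
G(\tilde u_n)+G'(\tilde v_n)\le b+\frac1n,\qquad \sup_{m\in\mathcal M}\int\bigl(1-\tilde u_n(\mu)-\tilde v_n(\nu)\bigr)^+dm\le\frac2n.
\]
Define $u=\limsup\tilde u_n$ and $v=\limsup\tilde v_n$ at every point of $D$. Bounded convergence gives $G(u)+G'(v)\le b$. Fatou's lemma gives $u(\mu)+v(\nu)\ge1$ $m$-a.e., for every $m\in\mathcal M$. Since
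\[
\int_0^1\bigl[G(u\ge\theta)+G'(v\ge1-\theta)\bigr]d\theta=G(u)+G'(v),
\]
there is a $\theta\in(0,1)$ for which $A=\{u<\theta\}$ and $N=\{v<1-\theta\}$ satisfy
\begin{equation}\label{eq:rectangle}
G(A^c)+G'(N^c)\le b,\qquad m(A\times N)=0\quad\text{for all }m\in\mathcal M.
\end{equation}

We now turn this pair of sets into a decision problem. Fix $\eta>0$ and a compact $K\subseteq N$ with $G'(N\setminus K)\le\eta$. By Lemma~\ref{lem:envelope},
\[
R(\mu)=\max\{\lambda(K):\lambda\in\Delta(D),\ \overline\lambda=\mu\}
\]
is a Bayes risk, and a kernel $\Lambda$ attains the maximum. The measure $m=G(d\mu)\Lambda(\mu,d\nu)$ belongs to $\mathcal M$, so $\int_AR\,dG=m(A\times K)=0$. Hence $U=\{R=0\}$ contains $G$-almost all of $A$. It is disjoint from $K$, on which $R=1$. Therefore
\[
G(A)\le G(U)\le G'(U)\le G'(K^c)\le G'(N^c)+\eta.
\]
Together with \eqref{eq:rectangle}, this gives $1\le b+\eta$. Thus $b=1$.

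\medskip\noindent\emph{Step 2: Choosing a subpopulation.} We find $\phi_t\in L^\infty(F_t)$ with $0\le\phi_t\le1$ such that
\begin{equation}\label{eq:sub}
F_t(\phi_t)=a\quad(t\ge0),\qquad \int_U\phi_{t-1}\,dF_{t-1}\le\int_U\phi_t\,dF_t\quad(t\ge1,\ U\text{ zero-risk}).
\end{equation}
Each constraint is closed in the product of the weak$^*$ compact sets $\{0\le\phi_t\le1\}$. So it suffices to satisfy the constraints for finitely many dates $0,\dots,n$ and finitely many zero-risk sets $V_1,\dots,V_k$.

Let $\tau(\mu)=\{j:\mu\in V_j\}$. Form a network with a node $(t,J)$ of capacity $F_t(\tau=J)$ for each $t\le n$ and $J\subseteq\{1,\dots,k\}$. Draw an arc of unlimited capacity from $(t-1,J)$ to $(t,J')$ whenever $J\subseteq J'$. A \emph{cut} is a set of nodes that meets every path from layer $0$ to layer $n$. By the max-flow min-cut theorem with node capacities \citep{FF62}, the largest flow from layer $0$ to layer $n$ equals the least total capacity of a cut.

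Given a cut $C$, let $W_0$ consist of all subsets of $\{1,\dots,k\}$, and put
\[
W_{t+1}=\{J':J'\supseteq J\text{ for some }J\in W_t\text{ with }(t,J)\notin C\}.
\]
Each $W_t$ is closed under supersets, so $W_{t+1}\subseteq W_t$. We have $W_{n+1}=\emptyset$ because $C$ is a cut. Moreover, $J\in W_t\setminus W_{t+1}$ implies $(t,J)\in C$. The sets
\[
U_t=\{\tau\in W_t\}=\bigcup_{J\in W_t}\bigcap_{j\in J}V_j
\]
thus form a chain of zero-risk sets, and $C$ has capacity at least $\sum_{t=0}^nF_t(U_t\setminus U_{t+1})\ge a$.

Hence there is a flow of value exactly $a$. On $\{\tau=J\}$, let $\phi_t$ be the flow through $(t,J)$ divided by the capacity of that node, with $0/0=0$. The flow through each layer is $a$, and no arc deletes an index from $J$. This gives the required constraints, and so \eqref{eq:sub} has a solution.

\medskip\noindent\emph{Step 3: Joining the dates.} Put $G_t=\phi_tF_t/a$ and fix $\eta\in(0,1)$. By \eqref{eq:sub} and Step 1, there are plausible measures $\pi_t$ of mass at least $1-\eta2^{-t}$ with marginals at most $G_{t-1}$ and $G_t$. Choose $\rho_t\ge0$ so that $\pi_t+\rho_t$ couples $G_{t-1}$ and $G_t$. Disintegrating these couplings gives a Markov chain $(\mu_t)$ with marks $\xi_t\in\{0,1\}$ such that the law of $(\mu_{t-1},\mu_t,\xi_t)$ is $\pi_t\otimes\delta_1+\rho_t\otimes\delta_0$.

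The event that all marks equal $1$ has probability at least $1-\eta$. Conditional on this event, the law of $(\mu_{t-1},\mu_t)$ is absolutely continuous with respect to $\pi_t$, and so is plausible. The conditional laws $\tilde G_t$ of $\mu_t$ are therefore consistent, by Lemma~\ref{lem:plausible}. They satisfy $(1-\eta)a\tilde G_t\le aG_t\le F_t$. Thus $\kappa(F)\le1-(1-\eta)a$, and we let $\eta\to0$.
\end{proof}

Correctly specified learning lowers the population's average Bayes risk. Theorem~\ref{thm:main} identifies what is left of this prediction under arbitrary misspecification: the fraction of agents whose risk is positive cannot rise.

\subsection{Special Cases}

In several settings no agent needs to be set aside. Suppose first that the analyst can link reports across dates, and so observes the law $P$ of the path $(\mu_0,\mu_1,\dots)$. Write $h=(\mu_0,\dots,\mu_{t-1})$ for the history before date $t$, and $f_h=f(h,\cdot)$.

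\begin{theorem}\label{thm:panel}
A law $P$ is the true law of the belief path in some Bayesian model if and only if, for every date $t\ge1$ and every $f:D^t\times X\to[0,\infty]$,
\begin{equation}\label{eq:finite}
P\bigl(\mu_{t-1}(f_h)<\infty\ \text{ and }\ \mu_t(f_h)=\infty\bigr)=0.
\end{equation}
\end{theorem}

\begin{proof}[Proof of the ``if'' direction]
Fix $t$, and let $\EE$ denote expectation under $P$. Let $\mathcal G$ be the set of $g:D^{t+1}\to[0,1]$ such that
\begin{equation}\label{eq:weight}
\EE[g(h,\mu_t)\mu_t(f_h)]\le\EE[\mu_{t-1}(f_h)]\quad\text{for all bounded }f\ge0.
\end{equation}
This set contains $0$ and is closed under countable convex combinations. Hence some $g\in\mathcal G$ maximizes $P(g>0)$, and every member of $\mathcal G$ vanishes a.s.\ on $B=\{g=0\}$.

Apply the minimax theorem to
\[
\EE[\mu_{t-1}(f_h)]+\EE\bigl[g'\,(1-\mu_t(f_h))\bigr],
\]
where $f\ge0$ is bounded and $g'$ ranges over the weak$^*$ compact set of functions of $(h,\mu_t)$ with $0\le g'\le\one_B$. The infimum over $f$ is $-\infty$ unless $g'\in\mathcal G$. In that case $g'=0$ a.s.\ and the infimum is $0$. So there are bounded $f^n\ge0$ with
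\[
\EE[\mu_{t-1}(f^n_h)]+\EE\bigl[\one_B(1-\mu_t(f^n_h))^+\bigr]\le2^{-n}.
\]
Put $f=\sum_nf^n$. Then $\mu_{t-1}(f_h)<\infty$ a.s. On $B$ we have $\liminf_n\mu_t(f_h^n)\ge1$ a.s., and hence $\mu_t(f_h)=\infty$. By \eqref{eq:finite}, $P(B)=0$.

Let $P_t(h)$ be the conditional law of $\mu_t$ given $h$. Use \eqref{eq:weight} with $f=\one_A(h)\one_C(x)$, where $A$ is arbitrary and $C$ runs through a countable generating algebra. By the monotone class theorem,
\[
\rho_h=\mu_{t-1}-\int g(h,\nu)\,\nu\,P_t(h,d\nu)
\]
is a nonnegative measure on $X$ for a.e.\ $h$. Following \citet{M21}, assign this remainder to one extra signal:
\[
\Lambda_t(h)=g(h,\cdot)P_t(h)+\rho_h(X)\,\delta_{\rho_h/\rho_h(X)},
\]
where the last term is omitted if $\rho_h=0$. For a.e.\ $h$, this is a probability measure with mean $\mu_{t-1}$, and $P_t(h)\ll\Lambda_t(h)$ because $g>0$ a.s. Lemma~\ref{lem:construct} provides the model.
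\end{proof}

\begin{proof}[Proof of the ``only if'' direction]
In a Bayesian model, $h$ is a function of $s^{t-1}$. So $\mu_{t-1}(f_h)$ and $\mu_t(f_h)$ are the $\QQ$-conditional expectations of $f(h,x)$ given $s^{t-1}$ and $s^t$. It follows that $\EE_\QQ[\mu_t(f_h)\mid s^{t-1}]=\mu_{t-1}(f_h)$. The event in \eqref{eq:finite} is therefore $\QQ_t$-null, and hence $\PP_t$-null.
\end{proof}

In particular, a law on $D^2$ is plausible if almost every pair $(\mu,\nu)$ satisfies $\nu\le C\mu$ for a finite $C$ that may depend on the pair. We now return to unlinked data.

\begin{corollary}\label{cor:exact}
Suppose that $X$ is finite, or that for each $t\ge1$ at least one of $F_{t-1}$ and $F_t$ is carried by a countable set. Then $F$ is consistent with Bayesianism if and only if \eqref{eq:monotone} holds.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}. For sufficiency, fix $t$. Step 1 gives plausible measures $\pi_n$ with marginals at most $F_{t-1}$ and $F_t$ and with masses tending to $1$. We need a plausible coupling.

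Suppose that $F_{t-1}=\sum_ip_i\delta_{\mu^i}$ with distinct $\mu^i$. Write $\pi_n(\{\mu^i\}\times d\nu)=k_{n,i}(\nu)F_t(d\nu)$. Then $\sum_ik_{n,i}\le1$ and $F_t(k_{n,i})\to p_i$. Along a subsequence, each $k_{n,i}$ has a weak$^*$ limit $k_i$. These limits satisfy $\sum_ik_i\le1$ and $F_t(k_i)=p_i$, so $\sum_i\delta_{\mu^i}\otimes k_iF_t$ is a coupling. It is absolutely continuous with respect to $\sum_n2^{-n}\pi_n$, and hence plausible. If instead $F_t$ is carried by a countable set, exchange the coordinates in this argument.

Suppose that $X$ is finite. Each $\pi_n$ is carried by $\{\supp\nu\subseteq\supp\mu\}$. A subsequential limit of the induced measures on the finite set of pairs of supports couples the two distributions of supports and respects this inclusion. Draw the supports from it, and then draw $\mu$ and $\nu$ from $F_{t-1}$ and $F_t$ conditional on their supports. Almost surely $\nu\le C\mu$ for some $C$, so this coupling is plausible.
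\end{proof}

Theorem~\ref{thm:panel} and Corollary~\ref{cor:exact} together settle the common-prior case with no bound on misspecification.

\begin{corollary}\label{cor:common}
Let $T=1$ and $F_0=\delta_{\mu_0}$. The following are equivalent:
\begin{itemize}
\item[(i)] $F$ is consistent with Bayesianism.
\item[(ii)] For every $f:X\to[0,\infty]$ with $\mu_0(f)<\infty$, we have $\nu(f)<\infty$ for $F_1$-a.e.\ $\nu$.
\item[(iii)] Every zero-risk set that contains $\mu_0$ has $F_1$-probability one.
\end{itemize}
\end{corollary}

\begin{example}\label{ex:normal}
Let $X=\mathbb R$. Suppose that all reported beliefs are nondegenerate normal, and that their standard deviations at date $t$ have a continuous distribution function $\Phi_t$. Then
\begin{equation}\label{eq:KS}
\kappa(F)=\sup\Bigl\{\sum_{t=1}^n[\Phi_{t-1}(r_t)-\Phi_t(r_t)]:\ n\le T\text{ finite},\ \infty\ge r_1\ge\dots\ge r_n\ge0\Bigr\}.
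\end{equation}
The reported means play no role. With two dates, $\kappa(F)=\sup_r[\Phi_0(r)-\Phi_1(r)]$.

To see this, note that a zero-risk set containing $\mu$ contains every belief $\nu\le C\mu$. If $\mu$ is normal, this includes all nondegenerate normal beliefs with strictly smaller variance. Hence $F_t(U)=\Phi_t(r(U))$, where $r(U)$ is the supremum of the standard deviations of the normal beliefs in $U$, or $0$ if there are none. Conversely, for $0<r<\infty$ let $U^r$ be the zero-risk set of the losses $e^{j^2/(2r^2)}\one_{[j,\infty)}$, $j\ge1$. These sets increase with $r$. A normal belief with variance $\sigma^2$ has $\log\mu([j,\infty))\sim-j^2/(2\sigma^2)$, so $r(U^r)=r$. Theorem~\ref{thm:main} now gives \eqref{eq:KS}.
\end{example}

\section{Discussion}

This section explains why the exceptional share in Theorem~\ref{thm:main} is needed, and shows that bounds on misspecification remove it.

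\subsection{Assumptions}

We take $X$ to be Polish, whereas \citet{M21} needs only a separable metric space. We impose absolute continuity date by date, which is all that Bayes' rule requires. We also let the analyst choose the true signal distribution, which Molavi treats as known. This last difference does not affect Corollary~\ref{cor:common}. Given a true distribution $\PP$ on an uncountable signal space and an updating map $\varphi$, use the subjective signal distribution $(g\circ\varphi)\PP$, with $g$ from the proof of Theorem~\ref{thm:panel}, and put the remainder on one $\PP$-null signal.

One would like to drop the hypothesis of Corollary~\ref{cor:exact} and conclude that \eqref{eq:monotone} always implies exact consistency. This is false. Let $\sigma$ be uniform on $[1,2]$, and let $F_0$ and $F_1$ be the laws of $N(0,\sigma^2)$ and $N(1,\sigma^2)$. By \eqref{eq:KS}, $\kappa(F)=0$. In a Bayesian model for these data, Theorem~\ref{thm:panel} with $f(\mu_0,x)=e^{x^2/(2\sigma_0^2)}/(1+x^2)$ would force the standard deviations to satisfy $\sigma_1<\sigma_0$ almost surely. That is impossible, since they have the same law.

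The next result shows that adding tests cannot close the gap. A \emph{Borel family of tests} consists of a Polish space $\Theta$ and a Borel set $\mathcal B\subseteq\Theta\times\Delta(D)^2$. Data $(F_0,F_1)$ \emph{pass} if $(\theta,F_0,F_1)\in\mathcal B$ for every $\theta$. The set of data that pass is coanalytic, meaning that its complement is the projection of a Borel set. Condition \eqref{eq:monotone} is of this kind, because the proof of Theorem~\ref{thm:main} uses only sequences of losses that are continuous for a fixed compact metric.

\begin{theorem}\label{thm:impossible}
Let $X$ be infinite and $T=1$. The set of pairs $(F_0,F_1)$ that are consistent with Bayesianism is not coanalytic. Hence no Borel family of tests characterizes it.
\end{theorem}

\begin{proof}
Let $\mathrm{LO}$ be the compact space of strict linear orders $\prec$ on $\mathbb N=\{1,2,\dots\}$. By the Lusin--Sierpi\'nski theorem, the orders that are not well-orders form a complete analytic set, which is therefore not coanalytic \citep[Theorem 27.12]{Ke95}. Continuous preimages of coanalytic sets are coanalytic. It thus suffices to construct data that depend continuously on $\prec$ and are consistent exactly when $\prec$ is not a well-order.

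Label distinct points of $X$ as $0,1,2,\dots$. For $z\in\{0,1\}^{\mathbb N}$ and $k\ge1$, put
\[
r_k(z)=\sum_{i\le k}z_i\,2^{\#\{j\le k\,:\,i\prec j\}}.
\]
Thus $r_k(z)<r_k(z')$ exactly when $z$ and $z'$ differ on $\{1,\dots,k\}$ and $z_i<z_i'$ at the $\prec$-least $i\le k$ where they differ. Define beliefs by
\[
\nu_z(k)=2^{-k}4^{-kr_k(z)},\qquad\mu_z(k)=2^{-k}\nu_z(k)\qquad(k\ge1),
\]
with the remaining mass on $0$. Note that $\mu_z(0)\ge2/3$. Let $F_0$ and $F_1$ be the laws of $\mu_z$ and $\nu_z$ when $z$ is a sequence of fair coin tosses. Both beliefs are continuous in $(\prec,z)$, so $(F_0,F_1)$ is continuous on $\mathrm{LO}$. Each belief determines $z$. Hence every coupling of $F_0$ and $F_1$ is the law of $(\mu_z,\nu_{z'})$ for some coupling $(z,z')$ of two fair coin sequences.

We claim that such a coupling is plausible if and only if
\begin{equation}\label{eq:lex}
\text{almost surely, }\ r_k(z)<r_k(z')\ \text{ for all large }k.
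\end{equation}
The ratio $\nu_{z'}(k)/\mu_z(k)$ is at most $2^{-k}$ if $r_k(z)<r_k(z')$, and at least $2^k$ otherwise. Under \eqref{eq:lex} it is a.s.\ bounded in $k$, which gives plausibility. For the converse, let $f(\mu_z,k)=2^{-k}/\mu_z(k)$ for $k\ge1$, and let $f$ vanish elsewhere. Its expectation under $\mu_z$ is $1$. Its expectation under $\nu_{z'}$ is infinite whenever $r_k(z)\ge r_k(z')$ infinitely often. Theorem~\ref{thm:panel} and Lemma~\ref{lem:plausible} prove the claim.

Suppose that $\prec$ is a well-order and that a coupling satisfies \eqref{eq:lex}. Then $z\ne z'$ a.s. Let $I$ be the $\prec$-least index at which they differ. By \eqref{eq:lex}, $z_I<z'_I$ a.s. Let $i$ be the $\prec$-least index with $\Pr(I=i)>0$. Then $z_i\le z_i'$ a.s., with strict inequality on $\{I=i\}$. This is impossible, because both digits have mean $1/2$. So the data are not consistent.

Suppose instead that there is a sequence $i_1\succ i_2\succ\cdots$. Given $z$, let $n$ be the first index with $z_{i_n}=0$, which exists a.s. Obtain $z'$ by flipping the digits $i_1,\dots,i_n$. This is binary addition of one along the coordinates $i_1,i_2,\dots$. For each $j$ it permutes the $2^j$ patterns of the first $j$ of those coordinates, and it leaves all coordinates outside the sequence unchanged. So $z'$ is again a fair coin sequence. The $\prec$-least changed digit is $i_n$, and it goes from $0$ to $1$. Hence \eqref{eq:lex} holds, and the data are consistent.
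\end{proof}

By Corollary~\ref{cor:exact} and Theorem~\ref{thm:impossible}, exact consistency of two cross-sections has a complete Borel family of tests if and only if $X$ is finite.

\subsection{Alternative Notions of Bayesianism}

Let $1<q\le\infty$ and $c\ge1$. Call a Bayesian model \emph{$(q,c)$-bounded} if, for every $t\ge1$ and $\PP$-a.e.\ $s^{t-1}$,
\[
\left\|\frac{d\PP(s_t\in\cdot\mid s^{t-1})}{d\QQ(s_t\in\cdot\mid s^{t-1})}\right\|_{L^q(\QQ(s_t\in\cdot\mid s^{t-1}))}\le c.
\]
This is a bound on the R\'enyi divergence of order $q$. The case $c=1$ is correct specification. At $q=1$ the norm always equals one, so the unrestricted model studied above is the remaining endpoint of this scale.

\begin{theorem}\label{thm:bounded}
Let $p=1-1/q$. The data $F$ arise in a $(q,c)$-bounded Bayesian model if and only if
\begin{equation}\label{eq:bounded}
\int\min_{j\le n}\bigl[k_j+\nu(\ell_j)^p\bigr]F_t(d\nu)\le\int\min_{j\le n}\bigl[k_j+c\,\mu(\ell_j)^p\bigr]F_{t-1}(d\mu)
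\end{equation}
for all dates $t\ge1$, all $n\ge1$, all real $k_1,\dots,k_n$, and all losses $\ell_1,\dots,\ell_n$. If $T=1$ and $F_0=\delta_{\mu_0}$, this condition is equivalent to
\begin{equation}\label{eq:single}
\int\nu(\ell)^p\,F_1(d\nu)\le c\,\mu_0(\ell)^p\quad\text{for every loss }\ell.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:bounded} holds. Take $X$ compact, fix $t$, and put $r=1/p\in[1,\infty)$. Write $C_+$ for the nonnegative continuous functions. Since $C(D)$ is dense in $L^r(\lambda)$, whose dual is $L^q(\lambda)$, a measure $P\in\Delta(D)$ has a density with respect to $\lambda\in\Delta(D)$ of $L^q(\lambda)$-norm at most $c$ if and only if
\begin{equation}\label{eq:holder}
P(y)\le c\,\lambda(y^r)^p\quad\text{for all }y\in C_+(D).
\end{equation}
Let $Z$ be the set of triples $(\mu,P,\lambda)$ that satisfy \eqref{eq:holder} and $\overline\lambda=\mu$. It is compact. Each section $Z_\mu$ is convex, because $p\le1$, and it contains $(\delta_\mu,\delta_\mu)$.

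Fix $v\in C(D)$ and put $v^*(\mu)=\max\{P(v):(P,\lambda)\in Z_\mu\}$. The expression $P(v-y)+c\lambda(y^r)^p$ is concave and continuous in $(P,\lambda)$ and convex in $y$. By homogeneity, its infimum over $y\in C_+(D)$ is $P(v)$ if \eqref{eq:holder} holds, and is $-\infty$ otherwise. In the notation of Lemma~\ref{lem:envelope}, the minimax theorem gives
\[
v^*(\mu)=\inf_{y\in C_+(D)}\Bigl[\max_D(v-y)+c\,\widehat{y^r}(\mu)^p\Bigr].
\]
Let $\mathcal A$ be the set of $(k,\ell)\in\mathbb R\times C_+(X)$ with $k+\nu(\ell)^p\ge v(\nu)$ for all $\nu$. If $\ell\in C_+(X)$ satisfies $\nu(\ell)\ge y(\nu)^r$ for all $\nu$, then $(\max_D(v-y),\ell)\in\mathcal A$. So Lemma~\ref{lem:envelope} implies
\[
v^*(\mu)\ge\inf_{j}\bigl[k_j+c\,\mu(\ell_j)^p\bigr]\quad\text{for all }\mu,
\]
where $(k_j,\ell_j)$ is a dense sequence in $\mathcal A$. Apply \eqref{eq:bounded} to the first $n$ terms of this sequence. The left side is at least $F_t(v)$. Monotone convergence as $n\to\infty$ yields
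\begin{equation}\label{eq:support}
F_t(v)\le F_{t-1}(v^*)\quad\text{for all }v\in C(D).
\end{equation}

Consider the measures $\int P\,d\zeta$, where $\zeta\in\Delta(Z)$ has $\mu$-marginal $F_{t-1}$. They form a compact convex subset of $\Delta(D)$. By the selection theorem, fact (C), the largest integral of $v$ over this subset is $F_{t-1}(v^*)$. By \eqref{eq:support} and separation, $F_t=\int P\,d\zeta$ for one such $\zeta$. Let $(P_t(\mu),\Lambda_t(\mu))$ be the conditional mean of $(P,\lambda)$ given $\mu$ under $\zeta$. It lies in the compact convex set $Z_\mu$ for $F_{t-1}$-a.e.\ $\mu$, and the kernel $P_t$ carries $F_{t-1}$ to $F_t$. Lemma~\ref{lem:construct}, applied to these kernels for all $t$, gives a $(q,c)$-bounded model.

Conversely, in a $(q,c)$-bounded model, H\"older's inequality gives, $\PP$-a.s.,
\[
\EE_\PP[\mu_t(\ell)^p\mid s^{t-1}]\le c\,\EE_\QQ[\mu_t(\ell)\mid s^{t-1}]^p=c\,\mu_{t-1}(\ell)^p.
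\]
The conditional expectation of a minimum is at most the minimum of the conditional expectations, so \eqref{eq:bounded} follows.

Finally, with a common prior and $T=1$, \eqref{eq:single} is the case $n=1$ of \eqref{eq:bounded}. Applied to an index that minimizes the right side of \eqref{eq:bounded}, it gives the general case.
\end{proof}

For $q=\infty$, condition \eqref{eq:single} reads $\overline{F_1}\le c\mu_0$, which is the criterion of \citet{M21}. Finite $q$ gives different criteria. Let the prior be $N(0,1)$ and the posteriors be $N(m,\tfrac12)$ with $m\sim N(0,1)$. The mean posterior is $N(0,\tfrac32)$, so Molavi's condition fails. Yet an agent who believes that $m\sim N(0,\tfrac12)$ generates these data, and her likelihood ratio lies in $L^q$ for every $q<2$. No model is $(q,c)$-bounded for $q>2$. Indeed, \eqref{eq:single} extends by monotone convergence to $\ell(x)=e^{\theta x}$, for which it reads $\exp\{p(2p-1)\theta^2/4\}\le c$. This fails for large $\theta$ when $p>1/2$.

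\appendix
\section*{Technical Appendix}

The proofs use three standard facts.
\begin{itemize}
\item[(A)] Every Polish space is Borel isomorphic to a compact metric space, and the Borel sets of $\Delta(X)$ are generated by the maps $\mu\mapsto\mu(C)$ \citep[Theorems 15.6 and 17.24]{Ke95}. Consistency, plausibility, and losses depend only on the Borel structure, so results about them may be proved for compact $X$.
\item[(B)] Let $K$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $Y$ be a nonempty convex set. If $\Psi:K\times Y\to\mathbb R$ is concave and upper semicontinuous in its first argument and convex in its second, then $\max_K\inf_Y\Psi=\inf_Y\max_K\Psi$ \citep{F53}.
\item[(C)] Let $Y$ and $Y'$ be compact metric spaces, and let $Z\subseteq Y\times Y'$ be closed with nonempty sections $Z_y$. If $\psi:Z\to\mathbb R$ is upper semicontinuous, then some Borel map selects a maximizer of $\psi(y,\cdot)$ in $Z_y$ for each $y$ \citep[Proposition 7.33]{BS78}.
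\end{itemize}

\begin{lemma}\label{lem:construct}
Let $P_t$ and $\Lambda_t$ be kernels from $D^t$ to $D$, and let $P$ be the path law generated by $F_0$ and $(P_t)$. Suppose that $P_t(h)\ll\Lambda_t(h)$ and $\overline{\Lambda_t(h)}=\mu_{t-1}$ for every $t\ge1$ and $P$-a.e.\ $h=(\mu_0,\dots,\mu_{t-1})$. Then there is a Bayesian model with $S_t=D$, $\PP=P$, and $\mu_t=s_t$, whose subjective signal kernels equal $\Lambda_t$ at $P$-a.e.\ history.
\end{lemma}

\begin{proof}
On a Borel $P$-null set of histories outside which the hypotheses hold, replace both kernels by $\delta_{\mu_{t-1}}$. This does not change $P$. Let $\QQ_t$ be the law generated by $F_0,\Lambda_1,\dots,\Lambda_t$. By induction, $\PP_t\ll\QQ_t$. The measures $\QQ_t(ds^t)\,s_t(dx)$ form a projective family, because $\Lambda_t(s^{t-1})$ has mean $s_{t-1}$. Kolmogorov's extension theorem gives a measure $\QQ$ with these marginals. Under $\QQ$, the conditional law of $x$ given $s^t$ is $s_t$.
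\end{proof}

\begin{lemma}\label{lem:plausible}
In every Bayesian model, the true law of $(\mu_{t-1},\mu_t)$ is plausible. Conversely, if $\pi_t$ is a plausible coupling of $F_{t-1}$ and $F_t$ for each $t\ge1$, then in some Bayesian model $(\mu_{t-1},\mu_t)$ has true law $\pi_t$ for each $t\ge1$.
\end{lemma}

\begin{proof}
By iterated expectations, the $\QQ$-law of $(\mu_{t-1},\mu_t)$ is a martingale measure. The pair is a function of $s^t$, so condition (b) makes its true law plausible.

Conversely, let $\pi_t$ have density $k_t$ with respect to a martingale measure $m_t$. Let $\Lambda_t(\mu)$ and $P_t(\mu)$ be the conditional laws of $\nu$ given $\mu$ under $m_t$ and $\pi_t$. The law $F_{t-1}$ is absolutely continuous with respect to the first marginal of $m_t$. So for $F_{t-1}$-a.e.\ $\mu$, the measure $\Lambda_t(\mu)$ has mean $\mu$, and $P_t(\mu)$ is proportional to $k_t(\mu,\cdot)\Lambda_t(\mu)$. Apply Lemma~\ref{lem:construct} to these Markov kernels.
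\end{proof}

The last lemma is the familiar concavification formula \citep{AM95,KG11}, in the form needed here.

\begin{lemma}\label{lem:envelope}
Let $X$ be compact and $w:D\to[0,\infty)$ upper semicontinuous. Put $\widehat w(\mu)=\max\{\lambda(w):\lambda\in\Delta(D),\ \overline\lambda=\mu\}$. A Borel kernel attains the maximum, and
\[
\widehat w(\mu)=\inf\{\mu(\ell):\ell\in C_+(X),\ \nu(\ell)\ge w(\nu)\text{ for all }\nu\in D\}.
\]
In particular, $\widehat w$ is the Bayes risk of a decision problem with continuous losses.
\end{lemma}

\begin{proof}
The kernel exists by fact (C). If $\ell$ is in the displayed set and $\overline\lambda=\mu$, then $\lambda(w)\le\mu(\ell)$. This gives one inequality. For the other, apply fact (B) to $\lambda(w)+\mu(f)-\overline\lambda(f)$ on $\Delta(D)\times C(X)$:
\[
\widehat w(\mu)=\inf_{f\in C(X)}\Bigl[\mu(f)+\max_{\nu\in D}\bigl(w(\nu)-\nu(f)\bigr)\Bigr].
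\]
The bracket equals $\mu(\ell)$ for $\ell=f+\max_\nu(w(\nu)-\nu(f))$. This function satisfies $\nu(\ell)\ge w(\nu)$ for all $\nu$, and taking $\nu=\delta_x$ shows that it is nonnegative. Finally, $C(X)$ is separable, so a countable dense subset of the displayed set gives the same infimum for every $\mu$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Aumann and Maschler(1995)]{AM95} Aumann, R. J., and M. Maschler (1995). \emph{Repeated Games with Incomplete Information}. MIT Press.
\bibitem[Beiglb\"ock et al.(2017)]{BNT17} Beiglb\"ock, M., M. Nutz, and N. Touzi (2017). Complete duality for martingale optimal transport on the line. \emph{Annals of Probability} 45, 3038--3074.
\bibitem[Bertsekas and Shreve(1978)]{BS78} Bertsekas, D. P., and S. E. Shreve (1978). \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press.
\bibitem[Blackwell(1953)]{B53} Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24, 265--272.
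\bibitem[Bohren and Hauser(2024)]{BH24} Bohren, J. A., and D. N. Hauser (2024). Behavioral foundations of model misspecification. PIER Working Paper 24-032.
\bibitem[Diaconis and Zabell(1982)]{DZ82} Diaconis, P., and S. L. Zabell (1982). Updating subjective probability. \emph{Journal of the American Statistical Association} 77, 822--830.
\bibitem[Fan(1953)]{F53} Fan, K. (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39, 42--47.
\bibitem[Ford and Fulkerson(1962)]{FF62} Ford, L. R., and D. R. Fulkerson (1962). \emph{Flows in Networks}. Princeton University Press.
\bibitem[Jaffe and Raban(2025)]{JR25} Jaffe, A. Q., and D. Raban (2025). Coupling theory, optimal transport, and Strassen's theorem for eventual domination. arXiv:2509.21616.
\bibitem[Kamenica and Gentzkow(2011)]{KG11} Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.
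\bibitem[Kechris(1995)]{Ke95} Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\bibitem[Kellerer(1984)]{K84} Kellerer, H. G. (1984). Duality theorems for marginal problems. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 67, 399--432.
\bibitem[Maurey(1974)]{Ma74} Maurey, B. (1974). Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$. \emph{Ast\'erisque} 11.
\bibitem[Molavi(2021)]{M21} Molavi, P. (2021). The empirical content of Bayesianism. arXiv:2109.07007.
\bibitem[Molavi(2025)]{M25} Molavi, P. (2025). Misspecified Bayesianism. Working paper, Northwestern University.
\bibitem[Nikishin(1970)]{N70} Nikishin, E. M. (1970). Resonance theorems and superlinear operators. \emph{Russian Mathematical Surveys} 25(6), 125--187.
\bibitem[Shmaya and Yariv(2016)]{SY16} Shmaya, E., and L. Yariv (2016). Experiments on decisions under uncertainty: A theoretical framework. \emph{American Economic Review} 106, 1775--1801.
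\bibitem[Strassen(1965)]{S65} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.
\bibitem[Yan(1980)]{Y80} Yan, J.-A. (1980). Caract\'erisation d'une classe d'ensembles convexes de $L^1$ ou $H^1$. \emph{S\'eminaire de Probabilit\'es XIV}, 220--222.
\end{thebibliography}

\end{document}
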